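\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\dG}{\check{\mathcal G}}
\newcommand{\cL}{\mathcal L}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ptp}{\mathbin{\widehat\otimes_\pi}}
\newcommand{\aco}{\overline{\mathrm{aco}}}

\begin{document}

\title[Fréchet spaces and Kolmogorov's hierarchy]{Distinguished Fréchet spaces, the problem of topologies, and Kolmogorov's hierarchy}
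\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga, Corrêa and Ferenczi asked for the exact descriptive complexity of the class of distinguished separable Fréchet spaces, which they expected to be $\Pi^1_2$-hard. We solve this problem, and the answer is not a level of the projective hierarchy. The class is complete for the second level of Kolmogorov's hierarchy of $R$-sets, i.e., for the sets defined by games whose payoff is a difference of two $F_\sigma$ sets. In particular, it is $\Delta^1_2$, but it cannot be obtained from Borel sets by iterating complementation and the Souslin operation. We also compute the complexity of Grothendieck's problem of topologies: the pairs of separable Fréchet spaces for which it has a positive answer form a complete set for the dual of the first level. This remains true if one of the two spaces is any fixed separable Banach space which is not an $\cL_1$-space. Both results rest on a description of all finite levels of Kolmogorov's hierarchy by quantifiers which behave as quantifiers over bounded sets do.
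\end{abstract}

\maketitle

\section{Introduction}

A Fréchet space which is not normable has no bounded set absorbing all the others, and some of the oldest problems in the theory come from this fact. We are concerned with two of them. Following Dieudonné and Schwartz \cite{DS49}, a Fréchet space $E$ is \emph{distinguished} if its strong dual $E^*$ is barreled. Grothendieck showed that this happens exactly when $E^*$ is bornological, and the first space without this property is due to Köthe and Grothendieck (see \cite{Gr54} and \cite[Chapters 25 and 27]{MV97}). A pair $(E,F)$ of Fréchet spaces has \emph{property} (BB) if every bounded subset of $E\ptp F$ lies in the closed absolutely convex hull of $B\otimes C$ for some bounded sets $B\subseteq E$ and $C\subseteq F$. Whether this always holds was Grothendieck's \emph{problem of topologies} \cite{Gr55}, which Taskinen answered in the negative \cite{Ta86}.

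Descriptive set theory measures how hard it is to recognize such properties. Extending the theory of Bossard \cite{Bo02} for Banach spaces, Braga, Corrêa and Ferenczi \cite{BCF25} coded the separable Fréchet spaces as the standard Borel space $\SF$ of closed subspaces of $C(\R)$. They proved that the Schwartz and the nuclear spaces form Borel sets and that the Montel spaces form a complete coanalytic set. They then asked for the precise complexity of
\[\D=\{E\in\SF\mid E\text{ is distinguished}\}\]
(see \cite[Problem 5.2]{BCF25}). The shape of a criterion for Köthe echelon spaces led them to expect that $\D$ is at least $\Pi^1_2$-hard. This would agree with the experience in Banach spaces, where the familiar non-Borel classes are complete for a projective level: the first one in many cases (see \cite{Bo02}, and \cite{BeBr26} for recent results), and the second one for the Schur property (see \cite{Ku18}).

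The main goal of this article is to solve this problem. The answer lies in a hierarchy which sits strictly between the first two projective levels. Let $\cG_n$ be the class of sets of the form
\[\{z\mid \text{player I has a winning strategy in the game with payoff }P_z\},\]
where $P$ belongs to the $n$th level of the difference hierarchy over the $F_\sigma$ sets, and let $\dG_n$ be the class of their complements (see Definition \ref{DefG}). These are the finite levels of Kolmogorov's hierarchy of \emph{$R$-sets} (see \cite{Bu83,GMMS17}). We prove the following:
\begin{enumerate}
\item[I.] $\D$ is $\cG_2$-complete, and this is witnessed by spaces with a Schauder basis (Theorem \ref{ThmD}).
\item[II.] The set of pairs in $\SF^2$ with property (BB) is $\dG_1$-complete. So is the set of all $E\in\SF$ such that $(E,X)$ has (BB), for every separable Banach space $X$ which is not an $\cL_1$-space (Theorem \ref{ThmBB}).
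\item[III.] For every $n$, the sets in $\dG_n$ are exactly those which can be defined from an analytic relation by $n+1$ alternating \emph{monotone} quantifiers over $\N^\N$, the last one existential (Theorem \ref{ThmMonotone}).
\end{enumerate}
In particular, $\D$ is not $\Pi^1_2$-hard. On the other hand, no countable Boolean combination of analytic conditions characterizes distinguished spaces or property (BB), even if we are allowed to iterate the Souslin operation. It also follows that distinguishedness cannot be tested by an analytic family of forbidden complemented subspaces (Corollary \ref{CorTest}). We know of no earlier class of Banach or Fréchet spaces which is complete for a level of Kolmogorov's hierarchy.

Item III explains why this hierarchy appears. A bounded subset of a Fréchet space is controlled by a sequence $g\in\N^\N$ of bounds for its pseudonorms, and replacing $g$ by a larger sequence never hurts whoever had to choose the set. Quantifiers with this monotonicity do not climb the projective hierarchy. The closest earlier result is due to Saint Raymond \cite{SR06}, who proved that the trees whose branches are not cofinal in $\N^\N$ form a complete $\Sigma^1_1$-inductive set. This is essentially the case $n=1$ of item III. For general $n$ we replace conditions of the form ``infinitely often'' by bounds on waiting times, a device which is familiar in automata theory (cf.\ \cite{CL08}).

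The lower estimates in items I and II require spaces in which an arbitrary relation can be encoded. Köthe echelon spaces are not enough for item I, since among them distinguishedness is coanalytic (Proposition \ref{PropKothe}). We use instead the summing norm along the branches of a tree, with two independent systems of weights. One of them goes back to the Köthe--Grothendieck example, and spaces of James tree type were used by Díaz \cite{Di93} to find non-distinguished spaces without copies of $\ell_1$. For item II we start, as Taskinen did, from badly complemented finite dimensional subspaces. The new ingredient is a block whose obstruction to (BB) disappears as soon as any one of $n$ prescribed pseudonorms is allowed to be large.

Section \ref{SecBack} contains the background. Items III, I and II are proved in Sections \ref{SecMon}, \ref{SecD} and \ref{SecBB}, respectively, and Section \ref{SecOpen} lists some open problems.

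\section{Notation and Background}\label{SecBack}

\subsection{Notation}
All vector spaces are real, $\N=\{1,2,\ldots\}$, and $\cN=\N^\N$. For $g,h\in\cN$, we write $g\leq h$ if $g(k)\leq h(k)$ for all $k$, and $g\leq^*h$ if this holds for all but finitely many $k$. Every countable subset of $\cN$ has a $\leq^*$-upper bound. A closed subset of $\cN$ is compact if and only if it has a $\leq$-upper bound. The closed absolutely convex hull of a set $A$ is denoted by $\aco(A)$ and its polar by $A^\circ$.

A \emph{tree} on $\N^d$ is a set $T$ of nonempty finite sequences of elements of $\N^d$ which is closed under taking nonempty initial segments. We write $|t|$ for the length of $t$, $t|k$ for its initial segment of length $k$, and $[T]\subseteq\cN^d$ for the set of infinite branches of $T$. The trees on $\N^d$ form a compact metrizable space in the product topology.

\subsection{Descriptive set theory}
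Our reference is \cite{Ke95}. We use Borel determinacy \cite[Theorem 20.5]{Ke95} and the Arsenin--Kunugui theorem: a Borel subset of a product of two Polish spaces whose vertical sections are $\sigma$-compact has Borel projection on the first factor \cite[Theorem 18.18]{Ke95}. The following lemma is standard.

\begin{lemma}\label{LemTree}
Let $Z$ be a Polish space and $F\subseteq Z\times\cN^d$ be closed. There is a Borel map $z\mapsto T_z$ into the trees on $\N^d$ such that $[T_z]$ is the section $F_z$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Put $t\in T_z$ if there is $(z',\beta)\in F$ such that $\beta$ extends $t$ and $\mathrm{dist}(z,z')<1/|t|$.
\end{proof}

\begin{definition}\label{DefG}
Fix $n\in\N$ and call $0,1,\ldots,n$ the \emph{levels}. Level $i$ \emph{belongs} to player II if $n-i$ is even, and to player I otherwise. Let $Z$ be a Polish space and let
\[Z\times\cN=P_0\supseteq P_1\supseteq\cdots\supseteq P_n\]
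be $G_\delta$ sets. In the game at $z\in Z$, players I and II alternately choose the terms of some $p\in\cN$. The \emph{depth} of $p$ is the largest $i$ with $(z,p)\in P_i$, and the owner of this level wins. The class $\cG_n$ consists of all sets of the form
\[\{z\in Z\mid \text{I has a winning strategy in the game at }z\},\]
and $\dG_n$ consists of their complements.
\end{definition}

So the payoff of player I is an arbitrary $F_\sigma$ set if $n=1$, and an arbitrary difference of two $F_\sigma$ sets if $n=2$. The usual name for $\cG_n$ is $\Game D_n(\Sigma^0_2)$. The identification of these classes with levels of Kolmogorov's hierarchy is not used in any proof below. A set is \emph{complete} for a class if it belongs to the class and every set in the class is its preimage under a Borel map.

\subsection{Separable Fréchet spaces}
Every separable Fréchet space embeds into $C(\R)$, whose topology is generated by the pseudonorms $\|f\|_k=\sup_{[-k,k]}|f|$. The space $\SF$ carries the Effros Borel structure. We fix Borel maps $S_i\colon\SF\to C(\R)$ such that $(S_i(E))_i$ is a dense sequence in $E$ for each $E\in\SF$. The relation of isomorphism on $\SF$ is analytic (see \cite[Sections 2 and 3]{BCF25} for these facts).

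Let $E$ be a Fréchet space and $(|\cdot|_k)_k$ be a sequence of pseudonorms, not necessarily increasing, which generates its topology. For $g\in\cN$ and $N\in\N$, let
\[B_{g,N}=\{x\in E\mid |x|_k\leq g(k)\text{ for all }k\leq N\}\quad\text{and}\quad B_g=\bigcap_NB_{g,N}.\]
Each $B_g$ is bounded and each bounded set is contained in some $B_g$. The next lemma is due to Grothendieck.

\begin{lemma}\label{LemLarge}
If $D$ is a dense subset of a separable Fréchet space $E$, then every bounded subset of $E$ lies in the closure of a bounded subset of $D$.
\end{lemma}

\begin{proof}
Let $(b_j)_j$ be dense in the bounded set. Choose $d_{j,m}\in D$ with $|d_{j,m}-b_j|_k\leq1/(j+m)$ for all $k\leq j+m$. Given $k$, only finitely many pairs satisfy $j+m<k$. So $\{d_{j,m}\mid j,m\in\N\}$ is bounded, and its closure contains every $b_j$.
\end{proof}

For $E\in\SF$ and $h\in\cN$, let
\[D_h(E)=\{S_i(E)\mid i\in\N\text{ and }\|S_i(E)\|_k\leq h(k)\text{ for all }k\}.\]
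These sets are bounded and increase with $h$. By Lemma \ref{LemLarge}, each bounded subset of $E$ lies in the closure of one of them. We use them in place of $B_h$ when we count quantifiers, since a quantifier over $D_h(E)$ is countable.

\begin{lemma}\label{LemBorel}
Let $(V_j)_{j\in J}$ be a countable family of subspaces of a separable Fréchet space. There is a Borel map $2^J\to\SF$ sending each $M\subseteq J$ to an isomorphic copy of the closed span of $\bigcup_{j\in M}V_j$.
\end{lemma}

\begin{proof}
We may assume that the ambient space is $C(\R)$. The closed span meets an open set $U$ if and only if the span of $\bigcup_{j\in M'}V_j$ meets $U$ for some finite $M'\subseteq M$. This is an open condition on $M$.
\end{proof}

\section{Monotone quantifiers}\label{SecMon}

Fix $n\in\N$. Let $\mathsf Q_i$ be $\exists$ if level $i$ belongs to II, and $\forall$ if it belongs to I. So the quantifiers alternate and $\mathsf Q_n$ is $\exists$. A set $R\subseteq Z\times\cN^{n+1}$ of tuples $(z,g_0,\ldots,g_n)$ is \emph{monotone} if membership in $R$ is preserved when we increase an existentially quantified $g_i$ or decrease a universally quantified one.

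\begin{theorem}\label{ThmMonotone}
For a subset $A$ of a Polish space $Z$, the following are equivalent.
\begin{enumerate}
\item $A\in\dG_n$.
\item There is a monotone analytic set $R\subseteq Z\times\cN^{n+1}$ such that
\begin{equation}\label{EqQ}
z\in A\ \Leftrightarrow\ \mathsf Q_0g_0\ \mathsf Q_1g_1\cdots\mathsf Q_ng_n\ \ (z,g_0,\ldots,g_n)\in R.
\end{equation}
\item There is a monotone closed set $R$ satisfying \eqref{EqQ}.
\end{enumerate}
\end{theorem}

We view the right-hand side of \eqref{EqQ} as a finite game, the \emph{quantifier game}: $g_0,\ldots,g_n$ are chosen in this order by the owners of the corresponding levels, and II wins if $(z,g_0,\ldots,g_n)\in R$. The games of Definition \ref{DefG} are determined. Hence, to see that such a game has the same winner as a quantifier game, it is enough to show that whichever player has a winning strategy in the former also has one in the latter.

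\begin{proof}[Proof of Theorem \ref{ThmMonotone}]
(1)$\Rightarrow$(2). Let $P_0,\ldots,P_n$ be such that $A$ is the set of $z$ at which II has a winning strategy. Enumerate the finite positions of the game, writing $\#s$ for the number of the position $s$. Let $C_0(g)$ be the closed set of plays in which every move of the owner of level $0$, made at a position $s$, is at most $g(\#s)$. For $i\geq1$, write the complement of $P_i$ as a union of closed sets $F_{i,m}$, $m\in\N$, and let
\[C_i(z,g)=\{p\in\cN\mid p\leq g\text{ and }\mathrm{dist}((z,p),F_{i,m})\geq1/g(m)\text{ for all }m\}.\]
This is a compact subset of $(P_i)_z$ which increases with $g$, and every compact subset of $(P_i)_z$ is contained in a set of this form.

Given $(z,g_0,\ldots,g_n)$, write $C_0=C_0(g_0)$ and $C_i=C_i(z,g_i)$, and consider an auxiliary game with the same moves as the original one. If the play lies in all the sets $C_i$, then II wins. Otherwise, we say that it \emph{fails at} the least $i$ for which it is not in $C_i$, and the owner of this level loses. Let $R$ be the set of tuples for which II has a winning strategy in the auxiliary game. Enlarging $C_i$ can only change the outcome of plays which failed at $i$, and these were lost by the owner of level $i$. So $R$ is monotone.

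If $\sigma$ is a strategy, let $[\sigma]$ be the closed set of plays consistent with it. If $\sigma$ is a strategy for the owner of a level $i\geq1$, then
\begin{equation}\label{EqCompact}
[\sigma]\cap C_0\cap\cdots\cap C_{i-1}\ \text{ is compact.}
\end{equation}
For $i\geq2$ this holds because $C_1$ is compact. For $i=1$ it holds because $C_0$ leaves the other player finitely many moves at each position.

We check that $R$ is analytic. A strategy $\sigma$ for II is winning if and only if no play in $[\sigma]$ fails at a level of II. For level $0$, this is a Borel condition on $(g_0,\sigma)$, since it can be checked position by position. For a level $i\geq1$ of II, the set of all $(z,g_0,\ldots,g_n,\sigma,p)$ such that $p\in[\sigma]$ fails at $i$ is Borel, and its sections in $p$ are $\sigma$-compact by \eqref{EqCompact}. So its projection is Borel. Therefore ``$\sigma$ is winning'' is a Borel condition and $R$ is analytic.

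Suppose that a player $O$ has a winning strategy $\sigma$ in the original game at $z$. At each level $i$ of $O$, and knowing $g_0,\ldots,g_{i-1}$, this player can choose $g_i$ so that no play in $[\sigma]$ fails at $i$. For $i=0$, take $g_0(\#s)\geq\sigma(s)$. For $i\geq1$, the set in \eqref{EqCompact} is contained in $(P_{i-1})_z$. As plays of depth $i-1$ are lost by $O$, it is contained in $(P_i)_z$, and we choose $g_i$ so that it is contained in $C_i$. Moreover, if $O$ is player I, then no play in $[\sigma]$ belongs to $C_n$, for it would have depth $n$. So $\sigma$ wins the auxiliary game, and $O$ wins the quantifier game.

(2)$\Rightarrow$(3). Let $R$ be the projection of a closed set $H\subseteq Z\times\cN^{n+1}\times\cN$. Put $(z,g_0,\ldots,g_n)\in F$ if there are $g'_0,\ldots,g'_n,w\leq g_n$ with $(z,g_0',\ldots,g_n',w)\in H$, such that $g_i'\leq g_i$ at the levels of II and $g_i'\geq g_i$ at the levels of I. The set $F$ is monotone. It is closed, because the witnesses for a convergent sequence in $F$ stay in a compact set. As $R$ is monotone, $F\subseteq R$. Finally, each tuple in $R$ enters $F$ when its last coordinate is made large enough. So $F$ and $R$ define the same set in \eqref{EqQ}.

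(3)$\Rightarrow$(1). Consider a game played in rounds $k=1,2,\ldots$. In round $k$, the owner of level $0$ plays a number $a_0(k)\in\N$. Then, for $i=1,\ldots,n$, the owner of level $i$ answers \emph{yes} or \emph{no}. Level $i$ is \emph{active} in this round if the answers at the levels $1,\ldots,i$ are all yes. After coding the answers by numbers and inserting idle moves, the game has the format of Definition \ref{DefG}.

Let $\Omega_0$ be the set of all plays. For $i\geq1$, let $\Omega_i$ be the $G_\delta$ set of plays in which level $i$ is active infinitely often, and for $p\in\Omega_i$ let $a_i(p)\in\cN$ be the increasing enumeration of the rounds in which it is active. Each $a_i\colon\Omega_i\to\cN$ is continuous. The winner is decided by the $G_\delta$ sets $P_i=Z\times\Omega_i$, for $i<n$, and
\[P_n=\{(z,p)\in Z\times\Omega_n\mid (z,a_0(p),\ldots,a_n(p))\in R\}.\]

Suppose that a player $O$ has a winning strategy $\sigma$ at $z$, and let $O'$ be the opponent. If level $0$ belongs to $O'$, we say that $O'$ \emph{obeys} $g_0$ by playing $a_0=g_0$. If a level $i\geq1$ belongs to $O'$, we say that $O'$ obeys $g_i$ by answering yes at level $i$ in round $k$ exactly when $k\geq g_i(m+1)$, where $m$ is the number of earlier rounds in which level $i$ was active.

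We now describe how $O$ plays the quantifier game. Let $L_i$ be the set of plays in $[\sigma]$ in which $O'$ obeys $g_j$ at all the levels $j\leq i$ of $O'$. These sets are nonempty, closed and decreasing. They are compact, since in $L_0$ player $O'$ has at most two options at each move. We arrange inductively that $L_i\subseteq\Omega_i$ and that, on $L_i$,
\begin{equation}\label{EqBounds}
a_i\leq g_i\ \text{ if level $i$ belongs to $O$},\qquad a_i\geq g_i\ \text{ if it belongs to $O'$}.
\end{equation}
At a level of $O'$, both facts follow from obedience and, if $i\geq 1$, from $L_{i-1}\subseteq\Omega_{i-1}$. At a level $i$ of $O$, the set $L_i$ does not depend on $g_i$. It is contained in $\Omega_i$, because for $i\geq1$ the plays in $\Omega_{i-1}\setminus\Omega_i$ are lost by $O$. The continuous map $a_i$ is then bounded on $L_i$, and $O$ chooses a bound as $g_i$.

Pick $p\in L_n$. It has depth $n$ if $(z,a_0(p),\ldots,a_n(p))\in R$ and depth $n-1$ otherwise. As $p$ is won by $O$, this tuple is in $R$ if $O$ is player II and outside $R$ if $O$ is player I. By \eqref{EqBounds} and monotonicity, the same is true of $(z,g_0,\ldots,g_n)$. So $O$ wins the quantifier game.
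\end{proof}

We record the position of these classes, which is classical. The \emph{$C$-sets} are the members of the smallest class which contains the Borel sets and is closed under complementation and the Souslin operation. They include the $\sigma$-algebra generated by the analytic sets.

\begin{cor}\label{CorClasses}
The classes $\cG_n$ and $\dG_n$ are closed under Borel preimages, and so they are well defined in standard Borel spaces. Moreover, $\cG_n\neq\dG_n$, every $C$-set is in $\cG_1\cap\dG_1$, and
\[\cG_n\cup\dG_n\subseteq\cG_{n+1}\cap\dG_{n+1}\subseteq\Delta^1_2.\]
\end{cor}

\begin{proof}
The first claim follows from item (2) of Theorem \ref{ThmMonotone}. The first displayed inclusion follows by adding an idle quantifier at the beginning of \eqref{EqQ}, or at the end of its negation with $R$ closed. Having a winning strategy is a $\Sigma^1_2$ condition for either player, which gives the second inclusion. Universal $G_\delta$ sets provide a universal set for $\cG_n$, so $\cG_n\neq\dG_n$ by diagonalization. Finally, both $\cG_1$ and $\dG_1$ contain the Borel sets and are closed under the Souslin operation. For the latter, let the relevant player announce a sequence term by term, and win unless the opponent interrupts. After an interruption, they play the game attached to the finite sequence announced so far. The payoff of I is again $F_\sigma$.
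\end{proof}

\section{The complexity of distinguished spaces}\label{SecD}

This section is devoted to our main theorem.

\begin{theorem}\label{ThmD}
The set $\D$ is $\cG_2$-complete. Moreover, the reductions can be chosen so that all their values have a Schauder basis.
\end{theorem}

\subsection{The upper estimate}
We first restate the definition in terms of sequences of bounds. With the notation of Section \ref{SecBack}, let
\[W_g=\bigcup_{N\in\N}B_{g,N}^\circ\subseteq E^*.\]

\begin{lemma}\label{LemCrit}
A Fréchet space $E$ is distinguished if and only if for every $g\in\cN$ there is $h\in\cN$ with $B_h^\circ\subseteq W_g$.
\end{lemma}

\begin{proof}
By Grothendieck's theorem, $E$ is distinguished if and only if every absolutely convex subset of $E^*$ which absorbs the bounded sets is a neighborhood of zero (see \cite[Chapter 25]{MV97}). The bounded subsets of $E^*$ are the equicontinuous ones, so each $W_g$ is such a set. Conversely, if $W$ is such a set, choose $g$ so that $W$ contains the polar of $\{x\mid |x|_k\leq g(k)\}$ for each $k$. These polars are weak$^*$ compact, so $B_{g,N}^\circ$ is the absolutely convex hull of the first $N$ of them. Hence $W_g\subseteq W$. As the sets $B_h^\circ$ form a base of neighborhoods of zero in $E^*$, the lemma follows.
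\end{proof}

\begin{prop}\label{PropDUpper}
$\D\in\cG_2$.
\end{prop}

\begin{proof}
Put $(E,g,h)\in R$ if $D_h(E)^\circ\not\subseteq W_g$. The sets $D_h(E)^\circ$ also form a base of neighborhoods of zero in $E^*$. So, by Lemma \ref{LemCrit},
\[E\notin\D\ \Leftrightarrow\ \exists g\ \forall h\ \ (E,g,h)\in R.\]
Membership in $R$ is preserved by increasing $g$ and by decreasing $h$.

To see that $R$ is analytic, code $f\in E^*$ by the numbers $\xi_i=f(S_i(E))$. A sequence $\xi\in\R^\N$ is such a code if and only if there are $k,M\in\N$ with $|\sum_iq_i\xi_i|\leq M\|\sum_iq_iS_i(E)\|_k$ for all finitely supported rational sequences $(q_i)_i$. We have $f\in D_h(E)^\circ$ if and only if $|\xi_i|\leq1$ whenever $S_i(E)\in D_h(E)$. Since $B_{g,N}$ is the closure of its interior, we have $f\notin W_g$ if and only if for each $N$ there is $i$ with $S_i(E)\in B_{g,N}$ and $|\xi_i|>1$. All these conditions are Borel in $(E,g,h,\xi)$. After adding an idle existential quantifier at the end, Theorem \ref{ThmMonotone} gives $\SF\setminus\D\in\dG_2$.
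\end{proof}

\subsection{Fréchet spaces on trees}
Let $\Sigma$ be the tree of all nonempty finite sequences of elements of $\N^3$. For $t\in\Sigma$, let $x_t$ and $y_t$ be the first two coordinates of the last term of $t$. So, if $\beta=(x,y,w)\in\cN^3$, then $x_{\beta|k}=x(k)$ and $y_{\beta|k}=y(k)$. For $u\in c_{00}(\Sigma)$ and $k\in\N$, let
\[|u|_k=\max\Bigg\{\sup_{|t|=k}y_t|u(t)|,\ \ \sup_{|t|\geq k}x_{t|k}\Bigg|\sum_{j=k}^{|t|}u(t|j)\Bigg|\Bigg\}.\]
These suprema are finite. Let $E_\Sigma$ be the completion of $c_{00}(\Sigma)$ with respect to $(|\cdot|_k)_k$. For a tree $T\subseteq\Sigma$, let $E_T$ be the closed span in $E_\Sigma$ of the unit vectors $e_t$, $t\in T$.

Restricting $u$ to a tree does not increase any of the pseudonorms. Indeed, each sum in the second supremum is replaced either by zero or by the sum for an initial segment of $t$. Hence $E_T$ is complemented in $E_\Sigma$, and for $u\in c_{00}(T)$ both suprema may be taken over $T$. If we enumerate $T$ so that each node comes after its initial segments, then $(e_t)_{t\in T}$ is a Schauder basis of $E_T$ whose partial sum projections are contractive for every $|\cdot|_k$. Let $\Pi_N$ be the restriction to the nodes of length at most $N$. As $|\Pi_Nu|_k=0$ for $k>N$, we have
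\begin{equation}\label{EqHead}
\Pi_N(B_{g,N})\subseteq B_g.
\end{equation}

The next proposition is the heart of the proof.

\begin{prop}\label{PropET}
The space $E_T$ is distinguished if and only if the following holds.
\begin{enumerate}
\item[$(*)$] For every $g\in\cN$ there is $h\in\cN$ such that each $(x,y,w)\in[T]$ with $x\leq g$ satisfies $y(k)\leq h(k)$ for infinitely many $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $(*)$ fails for $g$, and let $h\in\cN$. There are $\beta=(x,y,w)\in[T]$ and $m\in\N$ such that $x\leq g$ and $y(k)>2^kh(k)$ for all $k\geq m$. The functional
\[f(u)=\sum_{k\geq m}u(\beta|k)\]
is dominated by $|\cdot|_m$, so $f\in E_T^*$. If $u\in B_h$, then $|u(\beta|k)|\leq h(k)/y(k)<2^{-k}$ for $k\geq m$. So $f\in B_h^\circ$. On the other hand, given $N$ and $j>\max\{N,m\}$, the vector $2e_{\beta|j}$ belongs to $B_{2g,N}$ and $f(2e_{\beta|j})=2$. So $f\notin W_{2g}$. As $h$ was arbitrary, $E_T$ is not distinguished by Lemma \ref{LemCrit}.

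Suppose now that $(*)$ holds, and fix $g\in\cN$. For each $m\in\N$, let $h_m$ be given by $(*)$ for $mg$. Choose $h$ with $h_m\leq^*h$ for all $m$, and let
\[G=\{t\in T\mid y_t\leq h(|t|)\}.\]
For $t\in T$ and $\beta\in[T]$, let
\[\gamma(t)=\min_{k\leq|t|}\frac{g(k)}{x_{t|k}}\quad\text{and}\quad\gamma(\beta)=\lim_N\gamma(\beta|N)=\inf_N\gamma(\beta|N).\]
If $\beta=(x,y,w)$ and $\gamma(\beta)>0$, then $x\leq mg$ for some $m$. Therefore,
\begin{equation}\label{EqOften}
\gamma(\beta)>0\ \Rightarrow\ \beta|k\in G\ \text{ for infinitely many }k.
\end{equation}
Let $h'=\max\{g,g(1)h\}$. We will show that $B_{h'}^\circ\subseteq4W_g$. Then $B_{4h'}^\circ\subseteq W_g$, and Lemma \ref{LemCrit} finishes the proof. Fix $f\in B_{h'}^\circ$.

\smallskip
\emph{Step 1: an integral representation.} Let $K=\{\emptyset\}\cup T\cup[T]$. Identifying each $p\in K$ with the set of its initial segments in $T$, we see $K$ as a closed subset of $2^T$. For $u\in c_{00}(T)$ and $p\in K$, let $\hat u(p)$ be the sum of $u(t)$ over all initial segments $t\in T$ of $p$.

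Choose $l$ such that $f$ is dominated by a multiple of $\max_{k\leq l}|\cdot|_k$. Let $V$ be the space of all $u\in c_{00}(T)$ supported on nodes of length greater than $l$. For $u\in V$ and $k\leq l$, define
\[U_ku(p)=x_{p|k}\,\hat u(p)\ \text{ if }|p|>l,\qquad U_ku(p)=0\ \text{ otherwise}.\]
This is a linear combination of indicator functions of the clopen sets $\{p\mid p\text{ extends }t\}$. So $U_ku\in C(K)$, and $\|U_ku\|_\infty=|u|_k$. By the Hahn--Banach and Riesz theorems, there are finite signed measures $\mu_1,\ldots,\mu_l$ on $K$ such that $f(u)=\sum_{k\leq l}\int U_ku\,d\mu_k$ for $u\in V$. Let $\mu=\sum_{k\leq l}|\mu_k|$. Taking densities with respect to $\mu$, we obtain a Borel function $a$ on $K$, vanishing where $|p|\leq l$, such that
\begin{equation}\label{EqRep}
f(u)=\int\hat u\,a\,d\mu\ \text{ for }u\in V,\qquad |a(p)|\leq\sum_{k\leq l}x_{p|k}\ \text{ for }|p|>l.
\end{equation}
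For $N\geq l$, let $\gamma_N(p)=\gamma(p|N)$ if $|p|>N$, and $\gamma_N(p)=0$ otherwise. Then
\begin{equation}\label{EqDom}
\gamma_N|a|\leq\sum_{k\leq l}g(k),
\end{equation}
and $(\gamma_N)_N$ converges pointwise to $\gamma$ on $[T]$ and to $0$ elsewhere. By dominated convergence,
\[\lim_N\int\gamma_N|a|\,d\mu=J,\quad\text{where}\quad J=\int_{[T]}\gamma|a|\,d\mu.\]

\smallskip
\emph{Step 2: $J\leq1$.} Let $\theta$ be a function with values $\pm1$, defined on the nodes of length at least some $N_0\geq l$ and on the branches, which depends only on the first $N_0$ terms. For $N\geq N_0$, let $A_N$ be the set of minimal elements of $\{t\in G\mid|t|>N\}$. Each $p\in K$ extends at most one element of $A_N$. For a finite set $A\subseteq A_N$, let
\[u_A=\sum_{t\in A}\theta(t)\gamma(t)e_t\in V.\]
If $t\in A$, then $y_t\gamma(t)\leq h(|t|)g(1)$, and $x_{t|k}\gamma(t)\leq g(k)$ for all $k\leq|t|$. So $u_A\in B_{h'}$ and $|f(u_A)|\leq1$.

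Let $\varphi_N(p)=\theta(t)\gamma(t)$ if $p$ extends some $t\in A_N$, and $\varphi_N(p)=0$ otherwise. Then $|\hat u_A|\leq|\varphi_N|\leq\gamma_N$. Letting $A$ increase to $A_N$, we get from \eqref{EqRep} and \eqref{EqDom} that $|\int\varphi_Na\,d\mu|\leq1$.

Now let $N\to\infty$. If $p$ is finite, or is a branch with $\gamma(p)=0$, then $|\varphi_N(p)|\leq\gamma_N(p)\to0$. If $\beta$ is a branch with $\gamma(\beta)>0$, then \eqref{EqOften} gives $\varphi_N(\beta)=\theta(\beta)\gamma(\beta|j)$ for some $j>N$, and this tends to $\theta(\beta)\gamma(\beta)$. By dominated convergence again,
\[\Big|\int_{[T]}\theta\gamma a\,d\mu\Big|\leq1.\]
The subsets of $[T]$ which depend on finitely many terms form an algebra generating the Borel sets. So the functions $\theta$ approximate the sign of $a$ in $L_1([T],\gamma|a|\,d\mu)$, and $J\leq1$.

\smallskip
\emph{Step 3: conclusion.} Let $N\geq l$ and $u\in B_{g,N}\cap c_{00}(T)$, and put $v=u-\Pi_Nu\in V$. By \eqref{EqHead}, $|f(\Pi_Nu)|\leq1$. The vector $v$ is supported on nodes of length greater than $N$ and belongs to $2B_{g,N}$. So $\hat v(p)=0$ if $|p|\leq N$, while $x_{p|k}|\hat v(p)|\leq2g(k)$ if $k\leq N<|p|$. This means that $|\hat v|\leq2\gamma_N$. By \eqref{EqRep},
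\[|f(u)|\leq1+2\int\gamma_N|a|\,d\mu.\]
The right-hand side tends to $1+2J\leq3$. As $B_{g,N}\cap c_{00}(T)$ is dense in $B_{g,N}$, we conclude that $f\in4B_{g,N}^\circ$ for $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
By Proposition \ref{PropDUpper}, it remains to reduce an arbitrary $A\subseteq Z$ in $\dG_2$ to the complement of $\D$. Absorbing the last quantifier of \eqref{EqQ} into the relation, we find an analytic set $R\subseteq Z\times\cN^2$, preserved by increasing $g$ and decreasing $h$, such that
\[z\in A\ \Leftrightarrow\ \exists g\ \forall h\ \ (z,g,h)\in R.\]
The set
\[R'=\{(z,x,y)\mid (z,x,y(m+\cdot))\in R\text{ for all }m\geq0\}\]
is also analytic. By Lemma \ref{LemTree}, there is a Borel map $z\mapsto T_z$ into the trees on $\N^3$ such that $(z,x,y)\in R'$ if and only if $(x,y,w)\in[T_z]$ for some $w$. By Lemma \ref{LemBorel} and Proposition \ref{PropET}, it is enough to check that $z\in A$ if and only if $(*)$ fails for $T_z$.

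If $g$ witnesses that $z\in A$, then $(z,g,y)\in R'$ for every $y$. So, for every $h$, the tree $T_z$ has a branch of the form $(g,h+1,w)$, and $(*)$ fails.

Suppose that $z\notin A$, and let $g\in\cN$. Choose $h$ with $(z,g,h)\notin R$. Enlarging $h$, we may assume that it is nondecreasing. Suppose that some $(x,y,w)\in[T_z]$ with $x\leq g$ satisfies $y(k)>h(k)$ for all $k>m$. Then $y(m+\cdot)\geq h$ and $(z,x,y(m+\cdot))\in R$, which gives $(z,g,h)\in R$, a contradiction. So $(*)$ holds.
\end{proof}

\subsection{Consequences}
Theorem \ref{ThmD} and Corollary \ref{CorClasses} give the following.

\begin{cor}\label{CorPosition}
The set $\D$ is $\Delta^1_2$, and so it is neither $\Pi^1_2$-hard nor $\Sigma^1_2$-hard. It belongs to none of the classes $\dG_2$, $\cG_1$ and $\dG_1$. In particular, it is not a $C$-set.\qed
\end{cor}

Distinguishedness passes to complemented subspaces. Bastin and Bonet \cite{BB90} showed that every non-distinguished Köthe echelon space contains a sectional, hence complemented, subspace of a special form. The first item below shows that no theorem of this kind holds for spaces with a basis.

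\begin{cor}\label{CorTest}
Let $\mathbb A\subseteq\SF$ be analytic.
\begin{enumerate}
\item If no member of $\mathbb A$ is distinguished, then there is a non-distinguished Fréchet space with a basis which has no complemented subspace isomorphic to a member of $\mathbb A$.
\item If all members of $\mathbb A$ are distinguished, then there is a distinguished Fréchet space with a basis which is not isomorphic to a complemented subspace of any member of $\mathbb A$.
\end{enumerate}
\end{cor}

\begin{proof}
An embedding of $C(\R)^2$ into $C(\R)$ realizes $(E,F)\mapsto E\oplus F$ as a Borel map $\SF^2\to\SF$. As isomorphism is analytic, so is the relation of being isomorphic to a complemented subspace. If (1) or (2) failed, then $\{T\mid E_T\text{ is distinguished}\}$ would be coanalytic or analytic, respectively. But this set is $\cG_2$-complete by the proof of Theorem \ref{ThmD}.
\end{proof}

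We close this section with the spaces which motivated the expectation in \cite{BCF25}. Let $A=[a_{i,k}]$ be a Köthe matrix, i.e., $0<a_{i,k}\leq a_{i,k+1}$ for all $i,k\in\N$. The space $\lambda_1(A)$ is defined by the norms $|x|_k=\sum_i|x_i|a_{i,k}$. The criterion in the next proof is essentially known (cf.\ \cite{BB90}), and we derive it for completeness.

\begin{prop}\label{PropKothe}
The set of Köthe matrices $A$ for which $\lambda_1(A)$ is distinguished is coanalytic.
\end{prop}

\begin{proof}
Let $I(n,g,N)=\{i\mid a_{i,k}\leq g(k)a_{i,n}\text{ for all }k\leq N\}$. We show that $\lambda_1(A)$ is not distinguished if and only if the analytic condition
\begin{equation}\label{EqND}
\exists n\in\N\ \ \exists g\in\cN\ \ \forall N\in\N\ \ \exists l\in\N\quad\sup_{i\in I(n,g,N)}a_{i,l}/a_{i,n}=\infty
\end{equation}
holds. Assume \eqref{EqND} and let $h\in\cN$. Pick distinct $i_N\in I(n,g,N)$, and $l_N\in\N$, with $a_{i_N,l_N}\geq2^{N+1}h(l_N)a_{i_N,n}$. Then $f(x)=2\sum_Na_{i_N,n}x_{i_N}$ belongs to $B_h^\circ$, and it takes the value $2$ at $e_{i_N}/a_{i_N,n}\in B_{g,N}$. So Lemma \ref{LemCrit} applies.

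Assume that \eqref{EqND} fails. Fix $g$ and let $g'(k)=2^kg(k)$. For all $n,M\in\N$ there is $h_{n,M}\in\cN$ such that, for $N$ large, $a_{i,l}\leq h_{n,M}(l)a_{i,n}$ for all $l$ and all $i\in I(n,Mg',N)$. Choose $h\geq g'$ with $g'(n)h_{n,M}\leq^*h$ for all $n$ and $M$. Let $f\notin W_g$, and choose $n$ and $M$ with $|f(e_i)|\leq Ma_{i,n}$ for all $i$. Every $x\in B_{g,N}$ satisfies $\sum_i|x_i|\max_{k\leq N}a_{i,k}/g'(k)\leq1$. So, for each $N$, there is $i$ with $|f(e_i)|>\max_{k\leq N}a_{i,k}/g'(k)$. Then $i\in I(n,Mg',N)$ and $x=e_i/f(e_i)\in B_{g',N}$. For $N$ large, it follows that $|x|_l\leq g'(n)h_{n,M}(l)$ for all $l$, and hence that $x\in B_h$. As $f(2x)=2$, we get $f\notin B_{2h}^\circ$. Thus $B_{2h}^\circ\subseteq W_g$.
\end{proof}

\section{The complexity of the problem of topologies}\label{SecBB}

We now turn to the sets
\[\BB=\{(E,F)\in\SF^2\mid(E,F)\text{ has (BB)}\}\]
and, for a separable Banach space $X$,
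\[\BB_X=\{E\in\SF\mid(E,X)\text{ has (BB)}\}.\]
It is known that $\BB_X=\SF$ if $X$ is an $\cL_1$-space (see \cite{DFT91}). In every other case, for instance for $X=\ell_2$, the complexity is as large as it can be.

\begin{theorem}\label{ThmBB}
The set $\BB$ is $\dG_1$-complete. If $X$ is a separable Banach space which is not an $\cL_1$-space, then $\BB_X$ is $\dG_1$-complete. In particular, these sets are $\Delta^1_2$ and are not $C$-sets.
\end{theorem}

\subsection{The upper estimate}

\begin{prop}\label{PropBBUpper}
$\BB\in\dG_1$.
\end{prop}

\begin{proof}
For a finitely supported rational matrix $q=[q_{ij}]$, let
\[u_q=\sum_{i,j}q_{ij}S_i(E)\otimes S_j(F).\]
These tensors are dense in $E\ptp F$. Let $\pi_k$ be the projective pseudonorm obtained from $\|\cdot\|_k$ on both factors. Projective pseudonorms do not change on passing to dense subspaces, so $\pi_k(u_q)$ is the infimum of
\[\sum_l\Big\|\sum_ib_{l,i}S_i(E)\Big\|_k\Big\|\sum_jc_{l,j}S_j(F)\Big\|_k\]
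over the countably many finite rational representations $q_{ij}=\sum_lb_{l,i}c_{l,j}$. Hence it is a Borel function of $(E,F)$.

Put $(E,F,g,h)\in R$ if every $u_q$ with $\pi_k(u_q)\leq g(k)$ for all $k$ belongs to $\aco(D_h(E)\otimes D_h(F))$. Membership in this hull can be tested by approximation with rational absolutely convex combinations, so $R$ is Borel. It is preserved by decreasing $g$ and increasing $h$. By Lemma \ref{LemLarge}, applied to $E$, $F$ and $E\ptp F$,
\[(E,F)\in\BB\ \Leftrightarrow\ \forall g\ \exists h\ \ (E,F,g,h)\in R.\]
Theorem \ref{ThmMonotone} applies.
\end{proof}

\subsection{The lower estimate}
Fix a separable Banach space $X$ which is not an $\cL_1$-space, and denote its unit ball by $B_X$. For each $m\in\N$, there are finite dimensional normed spaces $Y_m\subseteq H_m$ and $w_m\in Y_m\otimes X$ such that
\begin{equation}\label{EqGap}
\|w_m\|_{H_m\otimes_\pi X}\leq1\quad\text{and}\quad\|w_m\|_{Y_m\otimes_\pi X}>m.
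\end{equation}
Indeed, otherwise the Hahn--Banach theorem would extend every operator $Y\to X^*$ to $H$ with a uniform constant, for all finite dimensional $Y\subseteq H$. By weak$^*$ compactness, $X^*$ would be injective, and then $X$ would be an $\cL_1$-space \cite{LR69}. Let $\rho_m\colon H_m\to Q_m=H_m/Y_m$ be the quotient map, let $L_m$ be a linear right inverse of $\rho_m$, and let $M_m=1+\|L_m\|$.

Consider all triples $c=(m,r,s)$, where $m\in\N$ and $r,s\in\N^n$ for some $n\in\N$. To such a triple we attach the block
\[G_c=\{(v,a_1,\ldots,a_n)\in H_m\times Q_m^n\mid\rho_m(v)=a_1+\cdots+a_n\},\]
normed by $\|v\|+\sum_k\|a_k\|$. We write $v(e)$ and $a_k(e)$ for the coordinates of $e\in G_c$. Define pseudonorms $|\cdot|_\iota$ on $G_c$, indexed by $\iota\in\{0\}\cup\N^2$, by
\[|e|_0=\|e\|,\qquad|e|_{(m,k)}=r(k)\|e\|+s(k)\|a_k(e)\|\ \text{ for }k\leq n,\]
and $|e|_\iota=0$ for all other $\iota$. Let $\Lambda$ be the space of all $e=(e_c)_c\in\prod_cG_c$ such that
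\[|e|_\iota=\sum_c|e_c|_\iota<\infty\ \text{ for all }\iota.\]
This is a separable Fréchet space in which the span of the blocks is dense. For a tree $T$ on $\N^2$, let $\Lambda_T$ be the closed span of the blocks $G_{(m,r,s)}$ with $(r,s)\notin T$.

\begin{prop}\label{PropLambda}
Suppose that membership of $(g,h)$ in $[T]$ is preserved by decreasing $g$ and by increasing $h$. Then $(\Lambda_T,X)$ has {\rm(BB)} if and only if for every $g\in\cN$ there is $h\in\cN$ with $(g,h)\in[T]$.
\end{prop}

We isolate the decomposition of tensors needed for the proof. Let $\pi_\iota$ be the projective pseudonorm obtained from $|\cdot|_\iota$ and the norm of $X$.

\begin{lemma}\label{LemSplit}
Let $c=(m,r,s)$ with $r,s\in\N^n$, and let $J\subseteq\{1,\ldots,n\}$. Suppose that $\sigma_k\colon Q_m\to G_c$, $k\in J$, are operators of norm at most $M$ such that $a_l\sigma_k=\delta_{kl}\Id$ for all $k,l\in J$. Let $u\in G_c\otimes X$ and $\gamma=\pi_0(u)>0$. Then $u\in3\,\aco(A\otimes B_X)$, where $A$ is the set of all $e\in G_c$ with
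\[\|e\|\leq(1+M)\gamma\quad\text{and}\quad s(k)\|a_k(e)\|\leq2^k\pi_{(m,k)}(u)\ \text{ for all }k\in J.\]
\end{lemma}

\begin{proof}
Let $P=\Id-\sum_{k\in J}\sigma_ka_k$ and $u_k=(a_k\otimes\Id)u\in Q_m\otimes_\pi X$, so that
\[u=(P\otimes\Id)u+\sum_{k\in J}(\sigma_k\otimes\Id)u_k.\]
Since $\sum_k\|a_k(e)\|\leq\|e\|$, we have $\|P\|\leq1+M$ and $\sum_k\|u_k\|\leq\gamma$. Also, $s(k)\|u_k\|\leq\pi_{(m,k)}(u)$. As $a_kP=0$ for $k\in J$, the operator $P$ maps the ball of radius $\gamma$ into $A$. So the first term lies in $\aco(A\otimes B_X)$.

Let $\lambda_k=\|u_k\|/\gamma+2^{-k}$. Then $u_k/\lambda_k$ has norm at most $\min\{\gamma,2^k\|u_k\|\}$, and $\sigma_k$ maps the ball of this radius into $A$. So $(\sigma_k\otimes\Id)u_k\in\lambda_k\aco(A\otimes B_X)$. As $\sum_k\lambda_k\leq2$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLambda}]
Suppose that for every $g$ there is $h$ with $(g,h)\in[T]$. By Lemma \ref{LemLarge}, it is enough to consider a bounded set $\mathcal B$ of finite sums $u=\sum_cu_c$, with $u_c\in G_c\otimes X$. Choose numbers $b(\iota)>0$ such that $\sum_\iota\pi_\iota(u)/b(\iota)\leq1$ for all $u\in\mathcal B$. Since $|\cdot|_\iota$ is additive over the blocks, $\sum_c\pi_\iota(u_c)\leq\pi_\iota(u)$. So the numbers $\lambda_c=\sum_\iota\pi_\iota(u_c)/b(\iota)$ have sum at most $1$, and $u$ is an absolutely convex combination of the tensors $u_c/\lambda_c$ with $u_c\neq0$. It is therefore enough to find a bounded set $B\subseteq\Lambda_T$ such that $3\,\aco(B\otimes B_X)$ contains every nonzero $u$ satisfying
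\begin{equation}\label{EqOneBlock}
u\in G_c\otimes X\ \text{ for some block of }\Lambda_T,\quad\text{and}\quad\pi_\iota(u)\leq b(\iota)\ \text{ for all }\iota.
\end{equation}

For each $m$, choose $(g_m,h_m)\in[T]$ with $g_m(k)\geq(1+M_m)b(m,k)$ for all $k$. Let $B$ be the bounded set of all $e\in\Lambda_T$ such that $|e|_0\leq1+3b(0)$ and
\[|e|_{(m,k)}\leq(3+M_m+2^k)b(m,k)+3b(0)h_m(k)\ \text{ for all }m,k\in\N.\]
Let $u$ be as in \eqref{EqOneBlock}, with $c=(m,r,s)$ and $r,s\in\N^n$, and let $\gamma=\pi_0(u)$. Then $\gamma\leq b(0)$, and $r(k)\gamma\leq b(m,k)$ for $k\leq n$. We apply Lemma \ref{LemSplit} in one of two ways, and check that the resulting set $A$ lies in $B$.

\emph{Case 1: $(1+M_m)\gamma\leq1$.} Let $J=\{1,\ldots,n\}$. Let $\sigma_k(a)$ have coordinates $v=L_ma$, $a_k=a$, and zero elsewhere. We may take $M=M_m$. Each $e\in A$ satisfies $|e|_0\leq1$ and $|e|_{(m,k)}\leq(1+M_m+2^k)b(m,k)$ for $k\leq n$. So $A\subseteq B$.

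\emph{Case 2: $(1+M_m)\gamma>1$.} Then $r(k)\leq g_m(k)$ for all $k\leq n$. There is $j\leq n$ with $s(j)<h_m(j)$. Otherwise, replacing the first $n$ terms of $(g_m,h_m)$ by $(r,s)$ would give a branch of $T$, although $(r,s)\notin T$. Let $J=\{1,\ldots,n\}\setminus\{j\}$. Let $\sigma_k(a)$ have coordinates $a_k=a$, $a_j=-a$, and zero elsewhere. We may take $M=2$. Each $e\in A$ satisfies $|e|_0\leq3b(0)$, $|e|_{(m,k)}\leq(3+2^k)b(m,k)$ for $k\in J$, and
\[|e|_{(m,j)}\leq(r(j)+s(j))3\gamma\leq3b(m,j)+3b(0)h_m(j).\]
Again $A\subseteq B$. This proves that $(\Lambda_T,X)$ has (BB).

Conversely, suppose that $g\in\cN$ is such that $(g,h)\notin[T]$ for all $h$. Let $\mathcal C$ be the set of triples $c=(m,r,s)$ such that $r$ is an initial segment of $g$ and $(r,s)\notin T$. For $c\in\mathcal C$, define $j_c\colon H_m\to G_c$ by $j_c(v)=(v,\rho_mv,0,\ldots,0)$, and let $u_c=(j_c\otimes\Id)w_m$.

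We claim that $\{u_c\mid c\in\mathcal C\}$ is bounded in $\Lambda_T\ptp X$. The increasing pseudonorms $p_N=|\cdot|_0+\sum_{m,k\leq N}|\cdot|_{(m,k)}$ generate the topology of $\Lambda_T$. Fix $N$, and let $c=(m,r,s)\in\mathcal C$. If $m>N$, then $p_N=\|\cdot\|$ on $G_c$. As $\|j_c\|\leq2$, the corresponding projective pseudonorm of $u_c$ is at most $2$ by \eqref{EqGap}. If $m\leq N$, we use that all the coordinates $a_k$ vanish on $j_c(Y_m)$. This gives $p_N(j_cy)\leq(1+\sum_{k\leq N}g(k))\|y\|$ for $y\in Y_m$, so the projective pseudonorm of $u_c$ is at most
\[\Big(1+\sum_{k\leq N}g(k)\Big)\max_{m\leq N}\|w_m\|_{Y_m\otimes_\pi X}.\]
This proves the claim.

Suppose that all the $u_c$ lie in $\aco(B\otimes B_X)$, where $B\subseteq\Lambda_T$ is bounded, say $|e|_\iota\leq b(\iota)$ for all $e\in B$ and all $\iota$. Fix $m\geq b(0)+1$, and choose $h\in\cN$ with $h(k)\geq2^k\|L_m\|b(m,k)$ for all $k$. As $(g,h)\notin[T]$, there is $n$ such that $c=(m,g|n,h|n)\in\mathcal C$. Define a continuous operator $\Phi\colon\Lambda_T\to Y_m$ by
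\[\Phi(e)=v(e_c)-L_m\rho_mv(e_c)=v(e_c)-L_m\sum_{k\leq n}a_k(e_c).\]
For $e\in B$, we have $\|a_k(e_c)\|\leq b(m,k)/h(k)$, and so $\|\Phi(e)\|\leq b(0)+1\leq m$. Hence $\Phi\otimes\Id$ maps $\aco(B\otimes B_X)$ into the ball of radius $m$ of $Y_m\otimes_\pi X$. But $(\Phi\otimes\Id)u_c=w_m$, which contradicts \eqref{EqGap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBB}]
Fix a copy of $X$ in $\SF$. Then $\BB_X$ is a section of $\BB$, so both sets are in $\dG_1$ by Proposition \ref{PropBBUpper}. Let $A\subseteq Z$ be in $\dG_1$. By Theorem \ref{ThmMonotone}, there is a monotone closed set $R\subseteq Z\times\cN^2$ such that $z\in A$ if and only if $\forall g\,\exists h\ (z,g,h)\in R$. Let $z\mapsto T_z$ be given by Lemma \ref{LemTree} for $R$. By Lemma \ref{LemBorel} and Proposition \ref{PropLambda}, the assignment $z\mapsto\Lambda_{T_z}$ yields a Borel reduction of $A$ to $\BB_X$. Taking $X=\ell_2$, we also obtain a reduction of $A$ to $\BB$. The last assertion follows from Corollary \ref{CorClasses}.
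\end{proof}

\section{Open problems}\label{SecOpen}

The proof of Proposition \ref{PropET} relies on the fact that the functional of a branch need not stay continuous when it is restricted to an arbitrary set of nodes. At the other extreme, Proposition \ref{PropKothe} deals with absolute bases. This leaves the following open.

\begin{problem}
What is the complexity of distinguishedness among the Fréchet spaces with an unconditional basis?
\end{problem}

Theorem \ref{ThmMonotone} applies at every finite level, while our examples only reach the second one.

\begin{problem}
Is there a classical property of separable Fréchet spaces which is complete for $\cG_n$ or $\dG_n$ for some $n\geq3$?
\end{problem}

\begin{thebibliography}{GMMS17}

\bibitem[BB90]{BB90} F. Bastin and J. Bonet, \emph{Locally bounded noncontinuous linear forms on strong duals of nondistinguished Köthe echelon spaces}, Proc. Amer. Math. Soc. 108 (1990), 769--774.

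\bibitem[BeBr26]{BeBr26} K. Beanland and B. M. Braga, \emph{On the complexity of complementably containing a given subspace}, arXiv:2612.05926.

\bibitem[Bo02]{Bo02} B. Bossard, \emph{A coding of separable Banach spaces. Analytic and coanalytic families of Banach spaces}, Fund. Math. 172 (2002), 117--152.

\bibitem[BCF25]{BCF25} B. M. Braga, W. Corrêa and V. Ferenczi, \emph{Descriptive set theory of separable Fréchet spaces}, arXiv preprint, August 2025.

\bibitem[Bu83]{Bu83} J. P. Burgess, \emph{Classical hierarchies from a modern standpoint. Part II. $R$-sets}, Fund. Math. 115 (1983), 97--105.

\bibitem[CL08]{CL08} T. Colcombet and C. Löding, \emph{The non-deterministic Mostowski hierarchy and distance-parity automata}, in: Automata, Languages and Programming (ICALP 2008), Springer, 2008.

\bibitem[DFT91]{DFT91} A. Defant, K. Floret and J. Taskinen, \emph{On the injective tensor product of (DF)-spaces}, Arch. Math. 57 (1991), 149--154.

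\bibitem[Di93]{Di93} J. C. Díaz, \emph{Two problems of Valdivia on distinguished Fréchet spaces}, Manuscripta Math. 79 (1993), 403--410.

\bibitem[DS49]{DS49} J. Dieudonné and L. Schwartz, \emph{La dualité dans les espaces (F) et (LF)}, Ann. Inst. Fourier 1 (1949), 61--101.

\bibitem[GMMS17]{GMMS17} T. Gogacz, H. Michalewski, M. Mio and M. Skrzypczak, \emph{Measure properties of regular sets of trees}, Inform. and Comput. 256 (2017), 108--130.

\bibitem[Gr54]{Gr54} A. Grothendieck, \emph{Sur les espaces (F) et (DF)}, Summa Brasil. Math. 3 (1954), 57--123.

\bibitem[Gr55]{Gr55} A. Grothendieck, \emph{Produits tensoriels topologiques et espaces nucléaires}, Mem. Amer. Math. Soc. 16 (1955).

\bibitem[Ke95]{Ke95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Ku18]{Ku18} O. Kurka, \emph{Tsirelson-like spaces and complexity of classes of Banach spaces}, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. 112 (2018), 1101--1123.

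\bibitem[LR69]{LR69} J. Lindenstrauss and H. P. Rosenthal, \emph{The $\cL_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem[MV97]{MV97} R. Meise and D. Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem[SR06]{SR06} J. Saint Raymond, \emph{Quasi-bounded trees and analytic inductions}, Fund. Math. 191 (2006), 175--185.

\bibitem[Ta86]{Ta86} J. Taskinen, \emph{Counterexamples to ``problème des topologies'' of Grothendieck}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes 63 (1986).

\end{thebibliography}

\end{document}
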